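\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\om}{\omega}
\newcommand{\Linf}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\Sic}{\Sigma^{\mathtt{c}}}
\newcommand{\Pic}{\Pi^{\mathtt{c}}}
\newcommand{\Dec}{\Delta^{\mathtt{c}}}
\newcommand{\bb}{\bar{b}}
\newcommand{\dd}{\bar{d}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Infinitary Interpretations and the Baire Property}
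\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harrison-Trainor, Miller, and
Montalb\'an that Baire-measurable functors between the categories of copies of
two countable structures come from infinitary interpretations. The proof
includes the lightface bounds: a $\Delta^0_\alpha$ functor is
$\Delta^0_\alpha$-isomorphic to the functor of a $\Dec_\alpha$ interpretation.
The interpretation is read off from the Baire property of one sequence of Borel
sets. The argument for $\Delta^0_\alpha$ functors applies without change to
arbitrary isomorphism-closed classes of structures.
\end{abstract}

\maketitle

\section{Introduction}

Many structures are obtained from others by a recipe that makes no arbitrary
choices. From a graph, for example, one obtains its line graph, and also the
monoid generated by its vertices in which adjacent vertices commute. The first
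recipe is an interpretation in the usual sense, since an edge is a pair of
vertices up to order. The second uses words of unbounded length, and is an
\emph{infinitary interpretation} (Definition~\ref{def:int}). Both recipes apply
to isomorphisms as well as to graphs, so both are functors. Harrison-Trainor,
Miller, and Montalb\'an \cite{HMM} proved that infinitary interpretations
account for all Baire-measurable functors between the copies of two countable
structures, and that the formulas need be no more complex than the functor
(Theorem~\ref{thm:main}). The purpose of this paper is to give a simpler proof
of their theorem.

We know of two earlier approaches. The proof in \cite{HMM}, which extends the
computable case treated in \cite{HMMM}, first replaces the functor by a Borel
one, using a categoricity theorem for Scott ranks. It then develops a forcing
language for several mutually generic copies, and defines the domain, the
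equivalence relation, and the relations of the interpretation by forcing. Seven
lemmas, some involving three generics, show that the result is an
interpretation and that it induces the given functor. Chen
\cite{ChenSCC,ChenEtale} extended the Borel case to arbitrary
$\Linf$-theories, by combining a Becker--Kechris theorem for groupoid actions
with a representation theorem of Joyal--Tierney type. That approach does not
address the lightface bounds.

Our proof constructs only one object. Given a functor $F$ and a copy $\M$, we
define a map $\nu$ from a set of tuples of $\M$ onto $F(\M)$ which commutes
with isomorphisms, and we pull back everything else along it. It is then
automatic that we have an equivalence relation, that the relations respect it,
that the quotient is $F(\M)$, and that this identification is natural. To find
$\nu$ when $F$ is $\Delta^0_\alpha$, note that $F$ turns each enumeration $x$
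of $\M$ into an enumeration $e_x$ of $F(\M)$. Up to a meager set,
\[
\{(x,y): e_x(i)=e_y(i)\}
\]
is the union of a definable family of basic open rectangles. On each of these
rectangles a function of $x$ agrees almost everywhere with a function of $y$,
so both are almost everywhere constant. The rectangles form the domain of the
interpretation, and $\nu$ sends a rectangle to its constant. We need no forcing
language and no change of topology. Apart from basic facts about Baire category
and the effective hierarchies, we quote only the Kuratowski--Ulam theorem and
the definability of automorphism orbits.

Several ingredients come from earlier work. The idea of comparing the $i$th
elements of the images of two generic copies is from \cite{HMM}, and our
definition of $\nu$ corresponds to a property derived near the end of that
proof \cite[Lemma~33]{HMM}. Chen also singles out elements by their generic
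coordinates, using Vaught transforms of Borel sections
\cite[Section~3]{ChenSCC}. Our Lemma~\ref{lem:bp} is the textbook proof that
Borel sets have the Baire property, with the formulas recorded. It is a form of
Vaught's proof of the Lopez-Escobar theorem \cite{Vaught}, and of the
definability of forcing in \cite{AKMS,Chisholm}; see also
\cite[Section~2]{ChenBK} for the fiberwise Baire property. The construction in
Section~\ref{sec:aut} adapts the classical one for $\aleph_0$-categorical
structures \cite{AZ}. What we add is the arrangement described above, in which
the Baire property supplies a domain of the right complexity and the values are
defined before the relations.

\subsection{Interpretations}

All structures have domain $\om$. As in \cite{HMM}, signatures are countable
and relational, except where we add constants, and they are computable whenever
lightface classes are mentioned. We fix a computable ordinal $\alpha\geq 1$
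together with a notation for it. We write $\Sic_\alpha$ and $\Pic_\alpha$ for
the classes of computable infinitary formulas \cite[Chapter~7]{AK}, level $0$
being the finitary quantifier-free formulas. A formula is $\Pic_{<\alpha}$ if
it is $\Pic_\beta$ for some $\beta<\alpha$. A relation on $\B^{<\om}$ is
\emph{definable} if, for each choice of lengths for its arguments, it is
defined by an $\Linf$ formula without parameters.

\begin{definition}\label{def:int}
An \emph{infinitary interpretation} $\I$ of $\A=(\om;P_0,P_1,\dots)$ in $\B$
consists of a definable set $D\subseteq\B^{<\om}$, a definable equivalence
relation $\sim$ on $D$, and definable $\sim$-invariant relations
$R_0,R_1,\dots$ on $D$, such that
\[
(D;R_0,R_1,\dots)/{\sim}\;\cong\;\A.
\]
It is $\Dec_\alpha$ if $D,\sim,R_0,R_1,\dots$ and their complements are defined
by $\Sic_\alpha$ formulas which can be computed from the name of the relation
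and the lengths of its arguments.
\end{definition}

\subsection{Functors}

Let $\Iso(\B)$ be the category whose objects are the copies of $\B$ and whose
morphisms are the isomorphisms between them. A morphism $f\colon\M\to\N$ is
coded by the triple $(\M,f,\N)$. We apply $f$ to tuples and sequences
coordinatewise.

An interpretation $\I$ of $\A$ in $\B$ gives a functor
$F_\I\colon\Iso(\B)\to\Iso(\A)$ as follows. Evaluate the formulas of $\I$ in a
copy $\M$, and let $\tau_\M(0),\tau_\M(1),\dots$ be the $\sim$-classes, in
order of first appearance in a fixed effective list of $\om^{<\om}$. Then
$F_\I(\M)$ is the pullback of the quotient structure along $\tau_\M$, and
$F_\I(f)=\tau_\N^{-1}\circ f\circ\tau_\M$.

\begin{definition}
A \emph{natural isomorphism} from a functor $G$ to a functor $F$ is a family of
isomorphisms $\eta_\M\colon G(\M)\to F(\M)$ such that
$\eta_\N\circ G(f)=F(f)\circ\eta_\M$ for all $f\colon\M\to\N$.
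\end{definition}

Recall that a $\Sigma^0_1$ set is a c.e.\ union of basic open sets, and that
for $\alpha>1$ a $\Sigma^0_\alpha$ set is a c.e.\ union of complements of
$\Sigma^0_\beta$ sets with $1\leq\beta<\alpha$. A relation on a subspace, such
as the set of copies of $\B$, is $\Sigma^0_\alpha$ if it is the restriction of
a $\Sigma^0_\alpha$ relation. These relations are effectively closed under
finite intersections, c.e.\ unions, and substitution of Turing functionals on
their domains. Satisfaction of a $\Sic_\alpha$ formula is $\Sigma^0_\alpha$,
uniformly in the formula.

An operator $\Phi$ is $\Delta^0_\alpha$ if $\Phi(X)$ is $\Delta^0_\alpha(X)$
uniformly for $X$ in its domain, that is, if the relation $\Phi(X)(n)=k$ is
$\Sigma^0_\alpha$ there. A functor is $\Delta^0_\alpha$ if its maps on objects
and on morphisms are, and a natural isomorphism is $\Delta^0_\alpha$ if
$\M\mapsto\eta_\M$ is. Of a \emph{Baire-measurable} functor we require only
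that its restriction to the Polish group $\Aut(\B)$ be Baire-measurable. This
is the form in which the hypothesis is used in \cite[Corollary~14]{HMM}. It
cannot be weakened, because every $F_\I$ is continuous on $\Aut(\B)$.

\begin{theorem}[{\cite[Theorem 9]{HMM}}]\label{thm:main}
Let $\A$ and $\B$ be countable structures, not necessarily of the same
signature, and let $F\colon\Iso(\B)\to\Iso(\A)$ be a functor.
\begin{enumerate}
\item[(a)] If $F$ is Baire-measurable, then $F$ is naturally isomorphic to
$F_\I$ for some infinitary interpretation $\I$ of $\A$ in $\B$.
\item[(b)] If $F$ is $\Delta^0_\alpha$, then $\I$ can be chosen to be
$\Dec_\alpha$, with the natural isomorphism $\Delta^0_\alpha$ in both
directions.
\end{enumerate}
\end{theorem}

We prove (a) in Section~\ref{sec:aut} and (b) in
Section~\ref{sec:construction}. Section~\ref{sec:classes} records the boldface
version and the version for classes of structures.

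\section{Names and automorphism groups}\label{sec:aut}

In this section we reduce the theorem to finding names for the elements of
$F(\M)$, and we find them in the case where there is no bound on complexity.

\begin{definition}
A \emph{naming} for $F$ assigns to each copy $\M$ of $\B$ a set
$D_\M\subseteq\M^{<\om}$ and a surjection $\nu_\M\colon D_\M\to F(\M)$, in such
a way that for every isomorphism $f\colon\M\to\N$,
\begin{equation}\label{eq:naming}
f(D_\M)=D_\N\qquad\text{and}\qquad \nu_\N\circ f=F(f)\circ\nu_\M .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:naming}
Given a naming for $F$, define relations on $D_\M$ by
\begin{align*}
\dd\sim\dd' &\iff \nu_\M(\dd)=\nu_\M(\dd'),\\
R_k(\dd_1,\dots,\dd_r) &\iff
F(\M)\models P_k(\nu_\M(\dd_1),\dots,\nu_\M(\dd_r)).
\end{align*}
These form an infinitary interpretation $\I$ of $\A$ in $\B$, and
$\eta_\M=\nu_\M\circ\tau_\M$ is a natural isomorphism from $F_\I$ to $F$.
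\end{lemma}

\begin{proof}
By \eqref{eq:naming}, isomorphisms preserve the domain and these relations. In
a countable structure the automorphism orbit of each tuple is
$\Linf$-definable without parameters \cite{Scott}, and hence so is each
invariant relation. So our relations are definable in $\B$, and the same
formulas define them in every copy. By construction, $\nu_\M$ induces an
isomorphism from the quotient onto $F(\M)\cong\A$. Finally,
\[
\eta_\N\circ F_\I(f)=\nu_\N\circ f\circ\tau_\M
=F(f)\circ\nu_\M\circ\tau_\M=F(f)\circ\eta_\M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We begin with the usual argument for automatic continuity (compare
\cite[9.9, 9.10]{Kechris}). Let $a\in F(\B)$. The sets
$\{g:F(g)(i)=a\}$, for $i\in\om$, cover $\Aut(\B)$ and have the Baire property.
So for some $i$ this set is comeager in a nonempty basic open set
$\{g:g\supset\bb_a\}$. If $f\in\Aut(\B)$ fixes $\bb_a$, then $g\mapsto fg$ is a
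homeomorphism of that open set, so some $g$ has $F(g)(i)=a=F(fg)(i)$. Hence
$F(f)$ fixes $a$ whenever $f$ fixes $\bb_a$.

Lengthen the tuples $\bb_a$ so that no two have the same length. Let $D_\M$
consist of the tuples $f(\bb_a)$, for $a\in F(\B)$ and $f\colon\B\to\M$ an
isomorphism, and put
\[
\nu_\M(f(\bb_a))=F(f)(a).
\]
This is well defined: the length of the tuple determines $a$, and if
$f(\bb_a)=h(\bb_a)$ then $F(h^{-1}f)$ fixes $a$. It is onto because $F(f)$ is,
and \eqref{eq:naming} holds because $F$ preserves composition. Now apply
Lemma~\ref{lem:naming}.
\end{proof}

\section{The construction}\label{sec:construction}

We now prove Theorem~\ref{thm:main}(b). Assume that $F$ is $\Delta^0_\alpha$.
Automorphism orbits may be much more complex than $F$, so we need a different
naming.

\subsection{The Baire property}

Give $\M^\om$ the product topology, with $\M$ discrete, and let $[\bb]$ be the
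set of sequences extending $\bb$. \emph{Almost all} means all outside a meager
set. For $x\in\M^\om$, let $\diag_\M(x)\in 2^\om$ list the truth values of the
atomic formulas, including equalities, in the variables $v_0,v_1,\dots$ under
the assignment $v_k\mapsto x(k)$.

Almost every $x$ is onto. For such $x$, let $g_x\colon\om\to\M$ be the
bijection obtained from $x$ by deleting repetitions, and let $\M_x$ be the copy
of $\M$ for which $g_x\colon\M_x\to\M$ is an isomorphism.

\begin{lemma}\label{lem:bp}
Fix a computable signature, possibly with constants. From an index for a
$\Sigma^0_\alpha$ set $Q\subseteq 2^\om$ we can compute a sequence of
$\Pic_{<\alpha}$ formulas $\theta_n(v_0,\dots,v_{n-1})$ such that in every
structure $\M$:
\begin{enumerate}
\item[(i)] the set $Q^\M=\{x:\diag_\M(x)\in Q\}$ differs by a meager set from
the open set $O=\{x:\M\models\theta_n(x\res n)\text{ for some }n\}$;
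\item[(ii)] for $\bb\in\M^m$, the set $Q^\M$ is nonmeager in $[\bb]$ if and
only if $\bb$ satisfies the $\Sic_\alpha$ formula
$\sigma_m=\bigvee_n\exists v_m\cdots\exists v_{n-1}\,\theta_n$, where the
quantifier block is empty for $n\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\sigma_m(\bb)$ says that $O$ meets $[\bb]$, so (ii) follows from
(i) by the Baire category theorem. For (i) it is enough to enumerate suitable
formulas in any order, since we can postpone a formula, add dummy variables to
it, and fill the unused places with $\bot$. We use effective transfinite
recursion.

If $\alpha=1$, then $Q$ is a c.e.\ union of basic open sets, and each of these
is a finite conjunction of atomic and negated atomic formulas.

If $\alpha>1$, then $Q=\bigcup_k(2^\om\setminus Q_k)$, where $Q_k$ is
$\Sigma^0_{\beta_k}$ and $\beta_k<\alpha$. Let $O_k$ and $\sigma_{k,m}$ be the
open set and the formulas obtained for $Q_k$. The complement of $O_k$ is
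closed, so it differs from its interior by a nowhere dense set. A sequence $x$
is in that interior exactly when $\M\models\neg\sigma_{k,m}(x\res m)$ for some
$m$. So the $\Pic_{\beta_k}$ formulas $\neg\sigma_{k,m}$, for all $k$ and $m$,
are as required.
\end{proof}

The effective Lopez-Escobar theorem of Vanden Boom \cite{VandenBoom} is an
immediate consequence.

\begin{corollary}\label{cor:le}
Let $S(\M,\bb)$, for $\M\in\Iso(\B)$ and $\bb\in\M^m$, be a $\Sigma^0_\alpha$
relation which is preserved by isomorphisms. From $m$ and an index for $S$ we
can compute a $\Sic_\alpha$ formula defining $S$ in every copy.
\end{corollary}

\begin{proof}
If $x$ is onto, then $(\M,x\res m)$ is isomorphic to the pair
$(\M_x,g_x^{-1}(x\res m))$, which is uniformly computable from $\diag_\M(x)$.
So there is a $\Sigma^0_\alpha$ set $Q$ such that, for every $\M$ and almost
all $x$, we have $x\in Q^\M\iff S(\M,x\res m)$. Then $S(\M,\bb)$ holds exactly
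when $Q^\M$ is nonmeager in $[\bb]$, and Lemma~\ref{lem:bp}(ii) applies.
\end{proof}

\subsection{The definition of the naming}

Let $\M$ be a copy of $\B$. For each $x\in\M^\om$ which is onto, let
\[
e_x=F(g_x)\colon F(\M_x)\to F(\M).
\]
This is a bijection from $\om$ onto $F(\M)$. If $x$ and $y$ are both onto, then
\[
e_x(i)=e_y(i)\iff F(g_y^{-1}g_x)(i)=i.
\]
Write $x\oplus y=(x(0),y(0),x(1),y(1),\dots)$. The morphism
$(\M_x,g_y^{-1}g_x,\M_y)$ is uniformly computable from $\diag_\M(x\oplus y)$,
whose equalities tell us which entries of $x$ and of $y$ are repetitions, and
where each entry of $x$ occurs in $y$. So the right side above is a
$\Sigma^0_\alpha$ property of $\diag_\M(x\oplus y)$, uniformly in $i$.
Lemma~\ref{lem:bp}(i) now gives a computable array of $\Pic_{<\alpha}$ formulas
$\theta_{i,n}$ such that, in every copy $\M$ and for almost all $(x,y)$,
\begin{equation}\label{eq:key}
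e_x(i)=e_y(i)\iff
\M\models\theta_{i,n}((x\oplus y)\res n)\text{ for some }n.
\end{equation}

The domain is made of the tuples satisfying these formulas, padded so that the
length of a tuple records $i$ and $n$. We use the Cantor pairing function,
which has $\langle i,n\rangle\geq n$. For a tuple $\dd$, let
$U_{\dd}=[d_0,d_2,\dots]$ and $V_{\dd}=[d_1,d_3,\dots]$, so that $x\oplus y$
extends $\dd$ exactly when $(x,y)\in U_{\dd}\times V_{\dd}$.

\begin{definition}\label{def:nu}
A tuple $\dd$ of length $\langle i,n\rangle$ belongs to $D_\M$ if
$\M\models\theta_{i,n}(\dd\res n)$. In that case $\nu_\M(\dd)$ is the element
$a\in F(\M)$ such that
\[
e_x(i)=a\quad\text{for almost all }x\in U_{\dd}.
\]
\end{definition}

\subsection{Verifications}

We use the Kuratowski--Ulam theorem \cite[8.41]{Kechris} in the following form:
if $U$ and $V$ are Polish spaces and $C\subseteq U\times V$ is comeager, then
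$\{x:(x,y)\in C\}$ is comeager in $U$ for almost all $y\in V$.

\begin{lemma}\label{lem:nu}
Definition~\ref{def:nu} gives a naming for $F$.
\end{lemma}

\begin{proof}
\emph{The value exists.} Let $\dd\in D_\M$ have length $\langle i,n\rangle$. By
\eqref{eq:key}, $e_x(i)=e_y(i)$ for almost all
$(x,y)\in U_{\dd}\times V_{\dd}$. By Kuratowski--Ulam, there is a single $y$
for which this holds for almost all $x\in U_{\dd}$. Take $a=e_y(i)$. It is
unique because any two comeager subsets of $U_{\dd}$ meet.

\emph{Every element has a name.} Let $a\in F(\M)$. The Borel sets
$\{x:e_x(i)=a\}$, for $i\in\om$, cover almost all of $\M^\om$. So for some $i$
this set is comeager in a nonempty open set $U$. Almost every
$(x,y)\in U\times U$ satisfies both $e_x(i)=a=e_y(i)$ and the equivalence
\eqref{eq:key}. Take one such pair, and let $n$ witness the right side of
\eqref{eq:key}. Then $\dd=(x\oplus y)\res\langle i,n\rangle$ is in $D_\M$. The
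open set $U\cap U_{\dd}$ contains $x$, and almost every $x'$ in it has
$a=e_{x'}(i)=\nu_\M(\dd)$.

\emph{Isomorphisms preserve names.} Let $f\colon\M\to\N$. We have
$f(D_\M)=D_\N$ because the same formulas define both sets. If $x$ is onto, then
$\N_{fx}=\M_x$ and $g_{fx}=f\circ g_x$, so $e_{fx}=F(f)\circ e_x$. Since
$x\mapsto fx$ is a homeomorphism from $U_{\dd}$ onto $U_{f(\dd)}$, it follows
that $\nu_\N(f(\dd))=F(f)(\nu_\M(\dd))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Lemmas~\ref{lem:naming} and~\ref{lem:nu} give $\I$ and $\eta$, and it remains
to bound their complexity. The domain and its complement are
$\Sic_\alpha$-definable, because the formulas $\theta_{i,n}$ are
$\Pic_{<\alpha}$.

Next we show that the relation $\nu_\M(\dd)=a$ is $\Sigma^0_\alpha$. For
$\dd\in D_\M$ of length $\langle i,n\rangle$, it holds exactly when
$\{x:e_x(i)=a\}$ is nonmeager in $U_{\dd}$. Let $\M^+$ be $\M$ with constants
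for $0,1,2,\dots$. From $\diag_{\M^+}(x)$ we can compute $\M$ and $x$, and so,
when $x$ is onto, the morphism $(\M_x,g_x,\M)$. Thus $e_x(i)=a$ is a
$\Sigma^0_\alpha$ property of $\diag_{\M^+}(x)$, uniformly in $i$ and $a$. By
Lemma~\ref{lem:bp}(ii), its being nonmeager in $U_{\dd}$ is expressed by a
$\Sic_\alpha$ formula in $\M^+$, and hence is $\Sigma^0_\alpha$ in
$(\M,\dd,a)$.

Now let $P$ be equality, one of the $P_k$, or the negation of one of these. Its
pullback along $\nu_\M$ is the relation
\[
\exists a_1\cdots\exists a_r\,
\Bigl(\bigwedge_{s=1}^{r}\nu_\M(\dd_s)=a_s
\ \text{ and }\ F(\M)\models P(a_1,\dots,a_r)\Bigr),
\]
which is $\Sigma^0_\alpha$ uniformly in $P$. Since the complement of the domain
is also $\Sigma^0_\alpha$, the relations $\sim,R_0,R_1,\dots$ and their
complements are uniformly $\Sigma^0_\alpha$. They are preserved by
isomorphisms. Applying Corollary~\ref{cor:le} to each choice of lengths for
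their arguments, we see that $\I$ is $\Dec_\alpha$.

Finally, $\eta_\M(k)=a$ holds exactly when some $\dd$ is the first member of
the class $\tau_\M(k)$ and has $\nu_\M(\dd)=a$. The first condition is a finite
Boolean combination, computable from $k$ and $\dd$, of statements about $D_\M$
and $\sim$. So the relation $\eta_\M(k)=a$ is $\Sigma^0_\alpha$, which makes
both $\eta$ and $\eta^{-1}$ $\Delta^0_\alpha$.
\end{proof}

\begin{remark}
It is tempting to use only one sequence, and to take as names \emph{all} pairs
$(\bb,i)$ such that $e_x(i)$ is almost everywhere constant on $[\bb]$. That set
need not be $\Dec_\alpha$. Let $\B$ be a computable structure with one
infinite, coinfinite unary predicate, and let $\A$ be a pure set. Let $s_\M$ be
the least element of the predicate in $\M$. Let $\pi_\M$ exchange $2j$ and
$2j+1$ if the $j$th Turing machine halts in fewer than $s_\M$ steps, and fix
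them otherwise. Then $F(\M)=\A$ and $F(f\colon\M\to\N)=\pi_\N^{-1}\pi_\M$
define a computable functor. Since $s_{\B_x}$ takes each value on a nonmeager
set, $e_x(2j)$ is almost everywhere constant on $\B^\om$ exactly when the $j$th
machine never halts. This condition is not c.e. Restricting to the rectangles
that appear in \eqref{eq:key} is what keeps the domain $\Dec_\alpha$.
\end{remark}

\section{Classes of structures}\label{sec:classes}

The construction never used the fact that the structures $\M$ are isomorphic to
one another. It therefore proves the following.

\begin{theorem}\label{thm:classes}
Let $\mathbb{K}$ be any isomorphism-closed class of structures on $\om$ in one
signature, and let $F$ be a $\Delta^0_\alpha$ functor from $\mathbb{K}$ to the
structures on $\om$ in another. Then there is a single $\Dec_\alpha$
interpretation $\I$ which interprets $F(\M)$ in $\M$ for every
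$\M\in\mathbb{K}$, and there is a $\Delta^0_\alpha$ natural isomorphism between
$F_\I$ and $F$.
\end{theorem}

\begin{proof}
Replace $\Iso(\B)$ by $\mathbb{K}$ in Section~\ref{sec:construction}; closure
under isomorphism ensures that $\M_x\in\mathbb{K}$. Lemma~\ref{lem:naming} used
the single isomorphism type only to obtain defining formulas, and here
Definition~\ref{def:nu} and Corollary~\ref{cor:le} supply formulas that work
throughout $\mathbb{K}$.
\end{proof}

All of these arguments relativize to an oracle. So for any countable signatures
and any countable $\alpha\geq1$, a boldface $\mathbf{\Delta}^0_\alpha$ functor
is $\mathbf{\Delta}^0_\alpha$-isomorphic to the functor of an interpretation
whose relations and their complements are defined by infinitary
$\Sigma_\alpha$ formulas. In particular we recover
\cite[Theorem~1.1]{ChenSCC} for theories without finite models. The lightface
case $\alpha=1$ recovers the passage from computable functors to effective
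interpretations in \cite{HMMM}.

\begin{thebibliography}{HMMM17}

\bibitem[AK00]{AK}
C.~J. Ash and J.~F. Knight,
\emph{Computable Structures and the Hyperarithmetical Hierarchy},
Studies in Logic and the Foundations of Mathematics 144, North-Holland, 2000.

\bibitem[AKMS89]{AKMS}
C.~Ash, J.~Knight, M.~Manasse, and T.~Slaman,
Generic copies of countable structures,
\emph{Ann. Pure Appl. Logic} 42 (1989), 195--205.

\bibitem[AZ86]{AZ}
G.~Ahlbrandt and M.~Ziegler,
Quasi finitely axiomatizable totally categorical theories,
\emph{Ann. Pure Appl. Logic} 30 (1986), 63--82.

\bibitem[Che19]{ChenSCC}
R.~Chen,
Borel functors, interpretations, and strong conceptual completeness for
$\Linf$,
\emph{Trans. Amer. Math. Soc.} 372 (2019), 8955--8983. arXiv:1710.02246.

\bibitem[Che22]{ChenBK}
R.~Chen,
Structural, point-free, non-Hausdorff topological realization of Borel groupoid
actions, arXiv:2209.06319.

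\bibitem[Che23]{ChenEtale}
R.~Chen,
\'Etale structures and the Joyal--Tierney representation theorem in countable
model theory, arXiv:2310.11539.

\bibitem[Chi90]{Chisholm}
J.~Chisholm,
Effective model theory vs.\ recursive model theory,
\emph{J. Symb. Log.} 55 (1990), 1168--1191.

\bibitem[HMM18]{HMM}
M.~Harrison-Trainor, R.~Miller, and A.~Montalb\'an,
Borel functors and infinitary interpretations,
\emph{J. Symb. Log.} 83 (2018), 1434--1456.
Statement numbers refer to the June 2016 version, arXiv:1606.07489.

\bibitem[HMMM17]{HMMM}
M.~Harrison-Trainor, A.~Melnikov, R.~Miller, and A.~Montalb\'an,
Computable functors and effective interpretability,
\emph{J. Symb. Log.} 82 (2017), 77--97.

\bibitem[Kec95]{Kechris}
A.~S. Kechris,
\emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Sco65]{Scott}
D.~Scott,
Logic with denumerably long formulas and finite strings of quantifiers,
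in \emph{The Theory of Models}, North-Holland, 1965, 329--341.

\bibitem[Van07]{VandenBoom}
M.~Vanden Boom,
The effective Borel hierarchy,
\emph{Fund. Math.} 195 (2007), 269--289.

\bibitem[Vau74]{Vaught}
R.~Vaught,
Invariant sets in topology and logic,
\emph{Fund. Math.} 82 (1974), 269--294.

\end{thebibliography}

\end{document}
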